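\documentclass[aps,prl,letterpaper,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\begin{document}
\title{Bounding the magnetic helicity from the electroweak phase transition with the chiral anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an upper bound on the magnetic helicity that a first-order electroweak phase transition can generate in the primordial plasma. It holds for any number of sphaleron decays and any change of the Chern-Simons number. The chiral anomaly ties the helicity to the number of right-handed electrons, and the second law limits how much of this number the plasma can store or remove. Together with causality, this gives one inequality for the mean helicity and for its variance, the Hosking integral. A driven solution of chiral magnetohydrodynamics comes within $2\%$ of the bound on the mean. For a benchmark transition at $100$ GeV, the fractional helicity is $|\epsilon_M|\lesssim2\times10^{-9}$, eight orders of magnitude below the value suggested by simulations without fermions. The Hosking integral is thirteen orders of magnitude below its usual estimate. If both invariants are conserved afterwards, neither supports an intergalactic field as strong as the lower limit from H.E.S.S. and Fermi-LAT.
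\end{abstract}

\maketitle

\noindent{\it\bfseries Introduction:}
A first-order electroweak phase transition (PT) would be evidence for physics beyond the Standard Model (SM), and it can generate magnetic fields (MFs)~\cite{Vachaspati91}. Whether these survive as the intergalactic MF inferred from blazars~\cite{NeronovVovk,MAGIC,HESS} depends on their helicity, which magnetohydrodynamic (MHD) turbulence nearly conserves. Sphaleron decay changes the Chern-Simons (CS) number, violates $B+L$, and radiates helicity~\cite{Cornwall,Vachaspati01,Copi,Chu}. Di {\it et al.}~\cite{Di} simulated this process during a PT and found a helicity $|\mathcal H|\sim18|\Delta N_{CS}|$. They proposed to probe $B+L$ violation through MFs with fractional helicity up to $\epsilon_M\simeq0.2$, using the Cherenkov Telescope Array (CTA)~\cite{CTA}.

How much helicity a PT can produce has remained open. If it is proportional to the observed baryon number, it is too small to explain the blazar data~\cite{Wagstaff}. However, Fukuda {\it et al.}~\cite{Fukuda} showed that helicity and baryon number are not in one-to-one correspondence, so that estimate is not a bound. Studies of the PT commonly include maximal helicity as a benchmark~\cite{Ellis,Borah,Abu}. For non-helical MFs, Hosking and Schekochihin~\cite{HS21,HS23} identified the helicity variance $I_H$ as the relevant invariant. They found agreement with the blazar data by taking $I_H\sim B^4\xi^5$ at the PT, where $\xi$ is the correlation length.

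Two kinds of restriction are known. The anomaly limits the helicity obtainable from a given initial chiral asymmetry~\cite{Joyce,Brandenburg17}, and chirality flipping suppresses that conversion~\cite{Skoutnev}. This does not cover a field driven by the Higgs sector, where flipping {\it helps} by removing the chirality that the field creates\footnote{The production of chirality by driven helical fields is familiar from axion inflation~\cite{Domcke}.}. Berger's inequality~\cite{Berger} limits the resistive change of helicity. It requires a local Ohm's law, which does not hold inside bubble walls or sphalerons.

In this Letter, we bound the mean helicity and $I_H$ together, without solving for the Higgs or gauge fields and without Ohm's law. We then show that the bound on the mean is optimal and apply the result to the intergalactic MF. To our knowledge, neither bound has been given before. We set $c=\hbar=k_B=1$ and use comoving variables and conformal time, in which the equations below take their flat-space form.

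\noindent{\it\bfseries PT with chiral fermions:}
We consider the SM plasma with an arbitrary scalar sector, which may violate CP. The system is placed in a periodic box of side $L$, and $\langle\cdots\rangle$ denotes the average over the box and over realizations of the PT. The hypercharge field is $Y_\mu$, with $Y_0=0$, $\bm E_Y=-\partial_t\bm Y$ and $\bm B_Y=\bm\nabla\times\bm Y$.

At $t=0$, before the first bubble nucleates, $\bm Y=0$ and there is no asymmetry in right-handed electrons $e_R$. At $t=\tau$ the PT is complete and the classical $W^\pm$ and $Z$ fields have decayed. In between, bubbles, Higgs zeros, sphalerons and turbulence are all allowed. We use three assumptions.

(i) {\it Anomaly.} As in the SM, the only gauge charge of $e_R$ is hypercharge. Its net density $n$ and current $\bm j$ then obey~\cite{Joyce,Giovannini}
\begin{equation}
\partial_tn+\bm\nabla\cdot\bm j=\frac{g'^2}{4\pi^2}\,\bm E_Y\cdot\bm B_Y-R\;,
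\label{anomaly}
\end{equation}
where $R$ is the net rate per volume of chirality flips caused by the electron Yukawa coupling $y_e$.

(ii) {\it Kinetic theory.} The plasma consists of quasiparticles and classical fields, and the flips are described by a Boltzmann collision term at leading order in $y_e$. Let $a$ label the reactions, including their momenta, that lower the $e_R$ number by one. Let $r_a$ and $\bar r_a$ be the forward and backward rates per volume, evaluated with the actual distribution functions. Then
\begin{gather}
R=\sum_a(r_a-\bar r_a)\;,\qquad w=\sum_a(r_a+\bar r_a)\;,\nonumber\\
\Pi=\sum_a(r_a-\bar r_a)\ln\frac{r_a}{\bar r_a}\;.
\label{rates}
\end{gather}
Here $w$ is the total flip rate and $\Pi$ is the entropy production of the flips, as given by the $H$ theorem. All other processes produce non-negative entropy. We assume $w\le\bar w$ throughout. We also assume that the density $\nu$ of $e_R$ plus antiparticles at $t=\tau$, and its equilibrium value $\nu_0$, are at most $\bar\nu$. Neither local equilibrium nor a slow flow is required.

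(iii) {\it Causality.} The random data, such as nucleation attempts and noise, are independent in disjoint regions of space. The state at $(\bm x,t)$ depends only on the data within a distance $t$ of $\bm x$.

The PT enters only through $\tau$, $\bar w$, $\bar\nu$ and the entropy it can produce. Let $s_i$ be the initial entropy density. Let $T$ and $s_{\rm eq}$ be the temperature and entropy density of the equilibrium state with the same mean energy as the state at $t=\tau$. We define
\begin{equation}
\Delta s=s_{\rm eq}-s_i\equiv\delta\,s_{\rm eq}\;,\qquad\delta\le1\;.
\end{equation}
For a bag equation of state with PT strength $\alpha$ and negligible expansion, energy conservation gives $\delta\le1-(1+\alpha)^{-3/4}$. Thus $\alpha=0.15$ corresponds to $\delta\lesssim0.1$.

\noindent{\it\bfseries CS number and MF helicity:}
At $t=\tau$ the electromagnetic potential is $\bm A=\bm Y/\cos\theta_w$. We write $\bm B=\bm\nabla\times\bm A$, $h=\bm A\cdot\bm B$ and $\mathcal H=\int d^3x\,h$. There is no net flux through the box, so $\mathcal H$ is gauge invariant. The quantities that control the later evolution are
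\begin{equation}
\epsilon_M=\frac{\langle h\rangle}{B_{rms}^2\,\xi_M}\;,\qquad
I_H=\frac{{\rm Var}\,\mathcal H}{L^3}\;,
\label{defs}
\end{equation}
where $\xi_M$ is the mean of $1/k$ over the magnetic energy spectrum and the variance is taken over realizations.

For a homogeneous ensemble, $I_H$ is the integral over $\bm r$ of the connected correlator of $h(\bm x)$ and $h(\bm x+\bm r)$. This is the Hosking integral~\cite{HS21}. In our gauge $\bm Y=-\int\bm E_Y\,dt$, so by (iii) the correlator vanishes for $r>2\tau$. Hence $I_H$ equals its infinite-volume value once $L>4\tau$.

The CS number does not determine $\mathcal H$. In the final state, the $SU(2)_L$ part of $N_{CS}$ is an integer winding number plus $e^2\mathcal H/16\pi^2$, and the $U(1)_Y$ part is $-e^2\mathcal H/16\pi^2$. The helicity therefore cancels from $\Delta N_B=3\Delta N_{CS}$, in agreement with Ref.~\cite{Fukuda}.

The $e_R$ number, on the other hand, is blind to $SU(2)_L$. The hypercharge field has no monopoles, so even at the zeros of the Higgs field
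\begin{equation}
\partial_t(\bm Y\cdot\bm B_Y)+\bm\nabla\cdot(\bm E_Y\times\bm Y)=-2\bm E_Y\cdot\bm B_Y\;.
\end{equation}
We combine this with Eq.~\eqref{anomaly}, integrate over time, and use $g'\cos\theta_w=e$. The result is
\begin{gather}
h=-K\,(q+\bm\nabla\cdot\bm F)\;,\qquad K=\frac{8\pi^2}{e^2}\;,\nonumber\\
q(\bm x)=n(\bm x,\tau)+\int_0^\tau R(\bm x,t)\,dt\;,
\label{q}
\end{gather}
with $\bm F=\int_0^\tau dt\,[\,\bm j+(g'^2/8\pi^2)\bm E_Y\times\bm Y\,]$. In every realization, then,
\begin{equation}
\mathcal H=-K\int d^3x\,q\;.
\label{sumrule}
\end{equation}
All the helicity must be matched by right-handed electrons that are still present or have been flipped\footnote{The variance of helicity plus chirality was introduced in Ref.~\cite{BKS}. A helicity density supplemented by its time-integrated source appears in Ref.~\cite{Li}.}.

\noindent{\it\bfseries Analytical results:}
Our main result is that, under assumptions (i)--(iii),
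\begin{equation}
\boxed{\;\langle h\rangle^2+\frac{I_H}{V_\tau}\le h_{\max}^2\equiv K^2\Big(2\bar\nu+\frac{\bar w\tau}{2}\Big)\Delta s\;}
\label{main}
\end{equation}
with $V_\tau=4\pi\tau^3/3$. We prove it in four steps.

First, we bound the flips by the entropy they produce, as in thermodynamic speed limits~\cite{Shiraishi}. Since $\ln x\ge2(x-1)/(x+1)$ for $x\ge1$, each term of $\Pi$ is at least $2(r_a-\bar r_a)^2/(r_a+\bar r_a)$. The Cauchy-Schwarz inequality in $a$ gives $R^2\le w\Pi/2$. Applying it again in $t$ gives, at each point,
\begin{equation}
\Big|\int_0^\tau R\,dt\Big|\le\Big(\frac{\bar w\tau}{2}\Big)^{1/2}\Big(\int_0^\tau\Pi\,dt\Big)^{1/2}.
\label{flip}
\end{equation}

Second, we bound the asymmetry left at $t=\tau$. Let $f$ be the occupation number of $e_R$ or its antiparticle, and let $f_0$ be the Fermi distribution at temperature $T$. Let $\int_p$ denote the integral over momenta, summed over the two species. The relative entropy density is
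\begin{equation}
D=\int_p\Big[f_0\,\varphi\Big(\frac{f}{f_0}\Big)+(1-f_0)\,\varphi\Big(\frac{1-f}{1-f_0}\Big)\Big],
\end{equation}
with $\varphi(u)=u\ln u-u+1\ge0$. The function $\frac23(u+2)\varphi(u)-(u-1)^2$ vanishes with its first derivative at $u=1$. Its second derivative is $\frac43(\ln u+1/u-1)\ge0$, so the function is non-negative~\cite{Kemperman}. It follows that
\begin{equation}
D\ge\int_p\frac{3(f-f_0)^2}{2(f+2f_0)}\;.
\end{equation}
The distribution $f_0$ carries no net number, so $|n|\le\int_p|f-f_0|$. The Cauchy-Schwarz inequality then yields
\begin{equation}
n^2\le\tfrac23(\nu+2\nu_0)\,D\le2\bar\nu D\;.
\label{store}
\end{equation}

Third, we use the entropy budget. Let $\rho$ and $s$ be the energy and entropy densities at $t=\tau$. The combination $\rho/T-s$ exceeds its equilibrium value by the energy of the classical fields divided by $T$, plus the relative entropies of all species. Each of these terms is non-negative, and $\langle\rho\rangle$ equals the equilibrium energy by the definition of $T$. Therefore $s_{\rm eq}-\langle s\rangle\ge\langle D\rangle$. The second law gives $\langle s\rangle-s_i\ge\langle\int\Pi\,dt\rangle$. Adding the two,
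\begin{equation}
\Big\langle D+\int_0^\tau\Pi\,dt\Big\rangle\le\Delta s\;.
\label{budget}
\end{equation}
Equations~\eqref{flip} and \eqref{store} imply $q^2\le(2\bar\nu+\bar w\tau/2)(D+\int\Pi\,dt)$ at each point. Averaging and using Eq.~\eqref{budget}, we obtain
\begin{equation}
K^2\langle q^2\rangle\le h_{\max}^2\;.
\label{q2}
\end{equation}

Fourth, we bound the variance by a martingale argument of the Efron-Stein type~\cite{EfronStein}. Divide the box into cells of diameter $\ell$, with independent random data $\omega_1,\dots,\omega_N$. With $\mathbb E$ the mean over realizations, define
\begin{equation}
d_i(\bm x)=\mathbb E[q(\bm x)|\omega_1,\dots,\omega_i]-\mathbb E[q(\bm x)|\omega_1,\dots,\omega_{i-1}]\;.
\end{equation}
These sum to $q-\mathbb Eq$, and $\mathbb E[d_i(\bm x)d_j(\bm x')]=0$ for $i\ne j$. By (iii), $d_i(\bm x)$ vanishes unless $\bm x$ lies within a distance $\tau$ of cell $i$. That region has volume at most $V_{\tau+\ell}$. Hence
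\begin{align}
{\rm Var}\int d^3x\,q&=\sum_i\mathbb E\Big(\int d^3x\,d_i\Big)^2\nonumber\\
&\le V_{\tau+\ell}\sum_i\int d^3x\;\mathbb E\,d_i^2\nonumber\\
&=V_{\tau+\ell}\int d^3x\;{\rm Var}\,q\;.
\end{align}
We let $\ell\to0$ and use Eq.~\eqref{sumrule}, together with $\langle q\rangle^2\le L^{-3}\int d^3x\,(\mathbb Eq)^2$. This gives $\langle h\rangle^2+I_H/V_\tau\le K^2\langle q^2\rangle$, and Eq.~\eqref{q2} completes the proof of Eq.~\eqref{main}.

We next show that the coefficient of $\bar w\tau\Delta s$ cannot be lowered. Take a broken-phase plasma at rest, with constant transport coefficients and the electron as the only slowly flipping species. In linear response to a chemical potential $\mu$,
\begin{equation}
n=\chi\mu\;,\qquad R=\kappa\mu\;,\qquad w=2\kappa T\;.
\label{linear}
\end{equation}
The plasma current is $\sigma\bm E$ plus the chiral magnetic current along $\bm B$. We add an external current, which stands for the Higgs sector, and choose it so that Maxwell's equations are solved by\footnote{The start of the ramp can be smoothed with an arbitrarily small change in $\int\dot a^2dt$ and $\int a^2\dot a^2dt$, the only integrals that enter below.}
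\begin{equation}
\bm A=a(t)(\sin kz,\cos kz,0)\;,\quad a=\sqrt{\frac{h}{k}}\Big(\frac t\tau\Big)^p,
\end{equation}
with $1/2<p<1$. Here $\bm B=k\bm A$. All currents are parallel to $\bm B$, so there is no Lorentz force and the plasma stays at rest. The helicity density $ka^2$ is uniform and reaches $h$ at $t=\tau$.

The anomaly equation becomes $\dot n=S-R$, with $S=-K^{-1}d(ka^2)/dt$. Multiplying by $\mu$ and integrating gives the work spent on chirality,
\begin{equation}
C\equiv\frac{n(\tau)^2}{2\chi}+\int_0^\tau\frac{R^2}{\kappa}dt=\int_0^\tau\frac{RS}{\kappa}dt\;.
\end{equation}
The last integral is at most $C^{1/2}(\int S^2dt/\kappa)^{1/2}$. Therefore
\begin{equation}
C\le\int_0^\tau\frac{S^2}{\kappa}dt=\frac{4p^2}{4p-1}\,\frac{h^2}{K^2\kappa\tau}\;.
\end{equation}
The remaining work goes into Ohmic heat, $\sigma hp^2/[(2p-1)k\tau]$, and magnetic energy, $kh/2$. The electric energy is smaller than the latter by $(p/k\tau)^2$ and is negligible. We choose $k^2=2p^2\sigma/[(2p-1)\tau]$, which makes the two terms equal. To leading order in $\delta$ the total work is $T\Delta s$, so
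\begin{equation}
\Delta s\le\frac{4p^2}{4p-1}\,\frac{2h^2}{K^2w\tau}+\frac{kh}{T}\;.
\label{sharp}
\end{equation}
Now let $\tau\to\infty$ at fixed $w\tau\gg\bar\nu$, so that $k\to0$, and then let $p\to1/2$. Equation~\eqref{sharp} becomes $h^2\ge K^2w\tau\Delta s/2$, which saturates Eq.~\eqref{main}. We do not claim that a realistic PT comes close to this solution.

We now evaluate the bound. We take $g=0.65$ and $\sin^2\theta_w=0.22$ as in Ref.~\cite{Di}, so that $K\simeq850$. B\"odeker and Schr\"oder~\cite{Bodeker} computed the flip rate in the symmetric phase. Their Eq.~(4.17), with about $40\%$ added for multiple soft scattering, gives $\kappa\simeq2\times10^{-3}y_e^2T^3$, or $w\simeq3\times10^{-14}T^4$. To allow for the broken phase and for local heating, we adopt the thirty times larger value $\bar w=10^{-12}T^4$. We take $\bar\nu=T^3$, to be compared with $\nu_0\simeq0.18T^3$; its contribution is negligible.

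At $T=100$ GeV with $g_\star=106.75$, we have $s_{\rm eq}\simeq47T^3$ and a Hubble time $H_\star^{-1}\simeq7.1\times10^{15}/T$. Then
\begin{equation}
\frac{h_{\max}}{T^3}\simeq1.1\times10^5\Big[\frac{\delta}{0.1}\,\frac{\bar w}{10^{-12}T^4}\,\tau H_\star\Big]^{1/2}.
\label{number}
\end{equation}
Our benchmark is $\delta=0.1$ and $\tau=H_\star^{-1}$, which covers the PT and the stirring that follows it within a Hubble time.

For these values, with $w=\bar w$, $\sigma=100T$ and $p=0.6$, the first coefficient in Eq.~\eqref{sharp} is $1.03$ and the last term is $0.5\%$ of $\Delta s$. The driven solution thus reaches $0.98\,h_{\max}$. It has $|\mu|/T<0.05$, well within linear response.

In present-day units, $T^3$ corresponds to $7.9\times10^{-39}\,{\rm G^2\,Mpc}$ and $H_\star^{-1}$ to $5.8\times10^{-10}$ Mpc. The benchmark gives\footnote{Thermal shot noise in the $e_R$ number is averaged out in kinetic theory. It would add about $K^2(\bar\nu+\bar w\tau)$ to $I_H$, which is smaller than the bound by a factor of order $\Delta s\,V_\tau\sim10^{49}$.}
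\begin{align}
|\langle h\rangle|&\lesssim9\times10^{-34}\;{\rm G^2\,Mpc}\;,\label{hnow}\\
I_H&\lesssim6\times10^{-94}\;{\rm G^4\,Mpc^5}\;.\label{Inow}
\end{align}
Ref.~\cite{Di} finds a comoving field $B\sim10^{-7}$ G and $\xi_M\simeq4.5\times10^{-11}$ Mpc for a nucleation rate parameter $\beta/H_\star=10$. For such a field,
\begin{equation}
|\epsilon_M|\lesssim2\times10^{-9}\;,\qquad
\frac{I_H}{B^4\xi_M^5}\lesssim4\times10^{-14}\;.
\label{ratios}
\end{equation}
For comparison, Berger's inequality gives $|\langle h\rangle|\le2(T\Delta s\,B^2\tau/\sigma)^{1/2}\sim10^7T^3$ for the same field. This is a hundred times weaker than Eq.~\eqref{number}, even if Ohm's law is granted everywhere.

Equation~\eqref{ratios} does not conflict with the simulation of Ref.~\cite{Di}, which contains no fermions and has bubbles about thirty wall widths apart. It shows that the resulting $\epsilon_M$ cannot be carried over to cosmological bubbles. By Eq.~\eqref{sumrule}, a sphaleron decay that radiates $|\mathcal H|=18$ also creates $0.02$ units of $e_R$ number. A field with $\epsilon_M=0.2$ would require $|\langle q\rangle|\simeq10^{10}T^3$. Simply counting particles and flips, with no use of the second law, already gives $|q|\le\bar\nu+\bar w\tau\simeq7\times10^3T^3$.

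Finally, we turn to observations. Here we make one further assumption, shared with Refs.~\cite{Di,HS23}: $\langle h\rangle$ and $I_H$ are conserved after $t=\tau$. MAGIC~\cite{MAGIC} finds $B>1.8\times10^{-17}$ G for coherence lengths $\lambda>0.2$ Mpc, with the limit scaling as $\lambda^{-1/2}$ at shorter lengths. H.E.S.S. and Fermi-LAT~\cite{HESS} find $B>7.1\times10^{-16}$ G at $\lambda=1$ Mpc for ten years of blazar activity. With the same break, the two limits at small $\lambda$ are
\begin{equation}
\mathcal B\equiv B\Big(\frac{\lambda}{\rm Mpc}\Big)^{1/2}\gtrsim
\begin{cases}8\times10^{-18}\,{\rm G}&\text{MAGIC},\\
3\times10^{-16}\,{\rm G}&\text{H.E.S.S.}\end{cases}
\end{equation}

A field that has relaxed to maximal helicity has $B^2\xi_M=|\langle h\rangle|$. With $\lambda=2\pi\xi_M$, Eq.~\eqref{hnow} gives $\mathcal B\lesssim7\times10^{-17}$ G, independently of the decay exponents. Even $\delta=1$ gives only $1.3\times10^{-16}$ G.

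For a non-helical field, Ref.~\cite{HS23} allows $I_H$ up to about $10^{-72}\,{\rm G^4\,Mpc^5}$ at the PT and needs $I_H\gtrsim10^{-95}\,{\rm G^4\,Mpc^5}$ to reach $\mathcal B=10^{-17}$ G. Equation~\eqref{Inow} removes twenty-one of these twenty-three decades. Their relations $I_H\sim B^4\lambda^5$ and $B\sim10^{-8}\,{\rm G}\,(\lambda/{\rm Mpc})^{1/2}$ at recombination then give the order-of-magnitude limits $B\lesssim4\times10^{-13}$ G and $\mathcal B\lesssim2\times10^{-17}$ G. In particular, the $10^{-11}$ G relic discussed there in connection with the Hubble tension is out of reach.

\noindent{\it\bfseries Conclusions:}
In this Letter, we have bounded the helicity generated in a first-order electroweak PT using the anomaly of the right-handed electron, the second law and causality. The bound, Eq.~\eqref{main}, needs no relation between helicity and baryon number and no knowledge of the sphaleron rate. For the benchmark PT we find that: 1) the fractional helicity is at most of order $10^{-9}$, so $B+L$ violation cannot provide the strongly helical field proposed as a target for CTA; 2) the Hosking integral is far below $B^4\xi_M^5$, which therefore cannot serve as its initial value; and 3) if the two invariants are conserved afterwards, the fields they support fall short of the H.E.S.S. and Fermi-LAT limit, although they can still meet the weaker MAGIC limit.

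We note the limits of these statements. The value of $\bar w$ is an input, chosen with a margin over the symmetric-phase rate, and $h_{\max}$ scales as its square root. It must be raised in models with an enhanced electron Yukawa coupling. Assumption (ii) may fail when supercooling dilutes the plasma away, and MFs present before the PT are not covered. The bound constrains the two invariants and does not limit the magnetic energy itself.

The proof also applies at later times, with $\bar w\tau$ replaced by $\int\bar w\,dt$. It weakens there, because $w/T^4$ grows as $m_e^2/T^2$ below the PT~\cite{Boyarsky}. We have therefore not excluded that resistive dissipation builds up either invariant much later. That question, and the decay law of a field whose mean helicity and Hosking integral both start near zero, remain to be studied.

\end{document}
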